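\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathbb S}
\newcommand{\T}{\mathsf T}
\newcommand{\Lin}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

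\title{Polarisation of Graded Manifolds with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruce, Grabowski and Rotkiewicz proved that graded bundles of degree $k$ are equivalent to $k$-fold vector bundles with an action of $\Sg_k$ whose transpositions fix the cores pointwise. We extend this equivalence to weights of both signs and to arbitrary representations on the fibres of the cores. In particular, $\Z$-graded manifolds and supermanifolds are equivalent to towers of ordinary multiple vector bundles in which certain cores are tangent bundles, and $k$-fold vector bundles with flips are equivalent to smooth actions of degree at most $k$ of the monoid of $k\times k$ matrices. Both results come from one theorem: for manifolds graded by a tensor category, polarisation is always fully faithful, and it is an equivalence exactly when the category is semisimple. We also show that for $\Z$-gradings neither infinite towers nor formal completion can be avoided.
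\end{abstract}

{\small\tableofcontents}

\section{Introduction and background}

\subsection{Motivation and summary of results}

A \emph{graded bundle} is a fibre bundle whose fibre coordinates carry positive integer weights, respected by the transition maps. Equivalently, it is a manifold with a smooth action of the multiplicative monoid of reals \cite{GR12}. Bruce, Grabowski and Rotkiewicz \cite{BGR} showed that polarising the transition maps gives an equivalence of categories
\begin{equation}\label{eq:BGR}
\mathtt{GrB}[k]\simeq\mathtt{SymmVB}[k],
\end{equation}
which they call the \emph{full linearisation}. On the left are graded bundles of degree at most $k$. On the right are $k$-fold vector bundles with an action of $\Sg_k$ permuting the vector bundle structures. The action is subject to the \emph{core condition}: the transposition $(i,j)$ is the identity on the core of the double vector bundle formed by the $i$-th and $j$-th structures. The extension to $\Z$-graded manifolds is posed as a problem in \cite[Section~1.1]{BGR}.

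There are several related equivalences. Jotz Lean \cite{JL} treated $N$-manifolds of degree two, and Heuer and Jotz \cite{HJ} those of any degree. Vishnyakova treated non-negative multi-gradings \cite{Vi19} and explained the symmetric group as a group of deck transformations \cite{Vi24}. Grabowska, Grabowski and Rotkiewicz \cite{GGR} extended \eqref{eq:BGR} to non-negatively weighted supermanifolds, with multiple vector superbundles on the right. Bursztyn, Cueca and Mehta \cite{BCM} described $N$-manifolds by coalgebra bundles. All these results concern non-negative weights. Wherever a symmetric group occurs in them, its transpositions act on the cores by a sign.

In this paper we lift both restrictions. The difficulty with negative weights is that a product of fibre coordinates can have weight zero and so enter the transformation law of a base coordinate. There is then no fibration over the base, and no induction on the weight. After polarisation this phenomenon takes a simple form: \emph{the core of a positive and a negative direction is a tangent bundle}. We therefore treat the tangent bundle as the core of an empty set of directions, and use induction on the number of directions. The argument needs only that the weights form a semisimple tensor category, so it also handles arbitrary representations on the cores.

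Our main results are the following.
\begin{itemize}
\item For a tensor category $\cC$, the full linearisation is a fully faithful functor from $\cC$-graded manifolds to $\cC$-symmetric towers of multiple vector bundles of finite type. It is an equivalence if and only if $\cC$ is semisimple (Theorem~\ref{thm:main}).
\item Manifolds graded by any finitely generated abelian group, with any parity homomorphism, are equivalent to towers satisfying a short list of explicit axioms (Theorem~\ref{thm:Z}). This includes $\Z$-graded manifolds and all supermanifolds.
\item Smooth actions of degree at most $k$ of the matrix monoid $\Mat_n(\R)$ are equivalent to $k$-fold vector bundles with flips on whose cores the antisymmetriser in $n+1$ indices vanishes (Theorem~\ref{thm:SW}). For $n=1$ this is \eqref{eq:BGR}. For $n\geq k$ the condition is void.
\item No faithful base-preserving functor sends $\Z$-graded manifolds to finite multiple vector bundles. None sends smooth, non-formal, $\Z$-graded manifolds to towers (Proposition~\ref{prop:nogo}).
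\end{itemize}

Some ingredients have close precedents. For a supermanifold, the members of our tower are its manifolds of points over Grassmann algebras, as in Molotkov's approach \cite{Mo}. Sch\"utt \cite{Sch} showed that these are multilinear bundles in the sense of Bertram \cite{Be}, and he describes morphisms by Taylor coefficients as we do. In that approach an atlas of local models is part of the definition, whereas our main task is to derive one from intrinsic axioms. Rotkiewicz and Vishnyakova \cite{RV} also attach symmetric multiple vector bundles to a supermanifold. Our axioms resemble those for the vertical lift and the flip in a tangent category \cite{CC}. The construction of coordinates builds on induction over cores as in \cite{HJ}, and on averaging over permutations as in \cite{BGR}. The algebraic counterpart of Theorem~\ref{thm:SW} is Schur--Weyl duality for twisted commutative algebras \cite{SS}. Smooth actions of $\Mat_2(\R)$ were partly described by J\'o\'zwikowski and Rotkiewicz \cite{JR}.

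\begin{Remark}
Our $\Z$-graded manifolds are finite-dimensional, and their functions are formal power series in the coordinates of non-zero weight, as in \cite{KS,Vy}. Versions with polynomial \cite{Vo} or smooth transition maps can be polarised through their formal completions. We do not characterise the towers that admit a polynomial atlas.
\end{Remark}

\noindent\textbf{Arrangement.} The rest of this section introduces towers and shows why they are needed. Section~\ref{sec:main} contains the general equivalence. It is made explicit for gradings by abelian groups in Section~\ref{sec:Z}, and for matrix monoids in Section~\ref{sec:SW}.

\subsection{Multiple vector bundles and their cores}

Dimensions and ranks may depend on the connected component. We write $\pi\vdash A$ if $\pi$ is a partition of the set $A$ into non-empty subsets. A partition is \emph{proper} if some member is not a singleton.

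Let $S$ be a finite set. An \emph{$S$-fold vector bundle} is a manifold $D$ with vector bundle structures indexed by $S$ whose homotheties $h^s$ commute. Morphisms are smooth maps intertwining the homotheties; they are automatically additive. By \cite{GR09}, locally over its total base $M$, such a $D$ has coordinates $y_\emptyset=x$ on $M$ and $y_A\in E_A$ for $\emptyset\neq A\subset S$, where the $E_A$ are vector spaces. The map $h^s_t$ multiplies $y_A$ by $t$ if $s\in A$ and fixes it otherwise. A morphism has the form
\begin{equation}\label{eq:mor}
x'=x'(x),\qquad y'_A=\sum_{\pi\vdash A}c_\pi(x)\big((y_P)_{P\in\pi}\big),
\end{equation}
with each $c_\pi(x)$ multilinear.

Let $\pi$ be a set of disjoint non-empty subsets of $S$. The \emph{core} $D[\pi]$ is defined by $y_A=0$ for all $A$ that are not unions of members of $\pi$. By \eqref{eq:mor} it is a well-defined $\pi$-fold vector bundle, preserved by morphisms. If $\pi$ consists of the singletons of $A$, we get the \emph{face} of $A$, which is the image of $\pr_A=\prod_{s\notin A}h^s_0$. If $\pi=\{A\}$, we get a \emph{building bundle}, a vector bundle over $M$ with fibre $E_A$. Since \eqref{eq:mor} is triangular, a morphism that is invertible on the base and on all building bundles is an isomorphism.

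Suppose $S\neq\emptyset$. A function on $D$ is \emph{multilinear} if it is linear for every structure. Let $\Lambda(D)\to M$ be the vector bundle dual to the bundle of multilinear functions on the fibres of $D\to M$. It is functorial in $D$, and locally
\[
\Lambda(D)=\bigoplus_{\rho\vdash S}\ \bigotimes_{P\in\rho}E_P .
\]
For $\pi\vdash S$, the subbundle $\Lambda(D[\pi])$ consists of the summands with $\rho$ equal to or coarser than $\pi$. Let $\Lambda'(D)$ be the sum of these subbundles over all proper $\pi$.

\begin{Lemma}\label{lem:glue}
Multilinear functions on the cores $D[\pi]$, for all proper $\pi\vdash S$, that are compatible with restriction to coarser partitions define a unique linear function on $\Lambda'(D)$. Its linear extensions to $\Lambda(D)$ are the multilinear functions on $D$ with the given restrictions.
\end{Lemma}

\begin{proof}
Locally, use on the summand $\rho$ the function given on $D[\rho]$. By compatibility the result agrees with the given function on each $\Lambda(D[\pi])$. These subbundles span $\Lambda'(D)$, so the result is unique and hence global. The last claim is the definition of $\Lambda$.
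\end{proof}

We shall also use the following standard fact.

\begin{Lemma}\label{lem:modules}
Let a finite-dimensional semisimple real algebra $R$ act smoothly on the fibres of a vector bundle. Then the bundle is locally trivial as a bundle of modules, and every invariant subbundle has an invariant complement.
\end{Lemma}

\begin{proof}
The algebra $R$ is a product of matrix algebras over $\R$, $\mathbb C$ and $\mathbb H$, so it is spanned by a finite group of monomial matrices. For the first claim, average over this group a local trivialisation that is the identity at a given point. For the second, average a fibre metric.
\end{proof}

\subsection{Towers and operations}

Fix a set of \emph{colours} and $k\in\{1,2,\dots,\infty\}$. A \emph{coloured set} is a finite set with a map to the colours. All injections between coloured sets are understood to preserve colours.

\begin{Definition}
A \emph{tower} $D$ of height $k$ assigns an $I$-fold vector bundle $D_I$ to each coloured set $I$ with $|I|\leq k$. To each injection $j\colon I\to J$ it assigns, functorially, an isomorphism $\sigma_j$ from $D_I$ onto the face of $j(I)$ in $D_J$, intertwining $h^i$ with $h^{j(i)}$. Its \emph{base} is $M=D_\emptyset$. A morphism of towers is a family of morphisms $\Phi_I$ commuting with all $\sigma_j$.
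\end{Definition}

Let $\bB=(B_s)_{s\in S}$ be a finite family of coloured sets, \emph{some of which may be empty}. We call the elements of $S$ \emph{slots} and put $B_A=\bigsqcup_{s\in A}B_s$. Suppose $|B_S|\leq k$, and let $N$ be the set of slots with $B_s=\emptyset$. Define the $S$-fold vector bundle
\[
D(\bB)=\T^N\big(D_{B_S}[\{B_s: s\notin N\}]\big).
\]
Here $\T^N$ is the iterated tangent functor with directions labelled by $N$; different orders of iteration are identified by the canonical flips. Coordinates $u_J$ on $D_{B_S}$ give coordinates $y_A=\dd^{A\cap N}u_{B_A}$, $A\subset S$, on $D(\bB)$, where $\dd^{A\cap N}$ is the iterated differential. A morphism of towers $\Phi$ induces morphisms $\Phi(\bB)$.

For a set $\pi$ of disjoint non-empty subsets of $S$, put $\bB_\pi=(B_P)_{P\in\pi}$. There is a canonical identification
\begin{equation}\label{eq:core}
D(\bB)[\pi]=D(\bB_\pi),
\end{equation}
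obtained by dropping slots one at a time and merging them two at a time. For non-empty slots these steps are given by the maps $\sigma_j$ and by inclusions of cores. An empty slot is dropped by means of the zero section. It is merged with a slot $t$ by means of the vertical lift for the $t$-th structure, which identifies a vector bundle $E$ with the core of $\T E$. Each step matches up the surviving coordinates $y_A$. Hence \eqref{eq:core} is independent of the order of the steps and is transitive. It is also natural in $D$.

We write $D(B|K)$ for $D(\bB)$ when $\bB$ consists of $B$ and the singletons of $K$, and define $D(B,C|K)$ similarly. Then $D(B|K)\to D_K$ is a vector bundle. It is the core of the directions $B$ in $D_{B\sqcup K}$ if $B\neq\emptyset$, while $D(\emptyset|K)=\T D_K$. We put $D(B)=D(B|\emptyset)$, so that $D(\emptyset)=\T M$.

\begin{Definition}
An \emph{operation} $\alpha$ of type $(B,B')$ is a family of morphisms of multiple vector bundles
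\[
\alpha_K\colon D(B'|K)\to D(B|K)
\]
that are the identity on the face $D_K$ and are natural for injections of $K$. If $k$ is finite, we require $|B|=|B'|$ and use only those $K$ with $|B|+|K|\leq k$.
\end{Definition}

Operations of one type form a vector space, with sums taken in the vector bundles over $D_K$, and composition is bilinear. A bijection $g\colon B\to B'$ gives the \emph{relabelling} operation $\sigma_{g\sqcup\id}^{-1}$. Restricting $\alpha_{C\sqcup K}$ to the core that merges the first slot with all of $C$ gives an operation $\alpha\otimes\id_C$ of type $(B\sqcup C,B'\sqcup C)$.

An operation $\alpha$ \emph{acts in the slot $s$} of any $D(\bB)$ with $B_s=B'$: restrict $\alpha_K$, for $K=B_{S\setminus s}$, to the appropriate core and apply $\T^{N\setminus s}$. Two operations \emph{commute} if their actions in the first and second slots of $D(B',C'|K)$ commute for all $K$. By restriction and differentiation, their actions in any two distinct slots then commute.

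\begin{Lemma}\label{lem:restrict}
Under \eqref{eq:core}, the action of $\alpha$ in the slot $s$ restricts to the action of $\alpha\otimes\id$ in the slot $P\in\pi$ containing $s$. It restricts to the identity if there is no such $P$.
\end{Lemma}

\begin{proof}
It suffices to check one step. Dropping $s$ gives the identity by the definition of an operation. Merging $s$ with a non-empty slot is the definition of $\alpha\otimes\id$. Steps involving only non-empty slots other than $s$ are covered by restriction and naturality in $K$. Every remaining step involves an empty slot $t\neq s$. There the action is the tangent map of a morphism of multiple vector bundles, and such a map commutes with zero sections and vertical lifts.
\end{proof}

\subsection{The na\"{\i}ve approach to negative weights}

One might hope to polarise a $\Z$-graded manifold into a single multiple vector bundle over the same base, as in \eqref{eq:BGR}. One might also hope to retain smooth, rather than formal, dependence on the coordinates of non-zero weight. Both hopes fail already over a point, whatever extra structure the bundles carry. The proof adapts arguments of Cornulier \cite{Co} for (a) and Gruenberg \cite{Gr} for (b).

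\begin{Proposition}\label{prop:nogo}\leavevmode
\begin{enumerate}
\item[(a)] The group of weight-preserving polynomial automorphisms of $\R^4$ with weights $(1,1,1,-1)$ has no faithful action on a multiple vector bundle over a point.
\item[(b)] The group of diffeomorphisms of $\R^2$ commuting with all maps $(y,z)\mapsto(ty,t^{-1}z)$ contains an element $\neq1$ that is trivial in every action of this group on a multiple vector bundle over a point. Hence the group acts faithfully on no tower over a point.
\end{enumerate}
\end{Proposition}

\begin{proof}
The automorphism group of an $S$-fold vector bundle over a point acts faithfully on the finite-dimensional space spanned by the functions with multi-weights in $\{0,1\}^S$. So it suffices to consider homomorphisms to $\GL_d(\R)$.

(a) Call the coordinates $u,v,w,z$. Let $a$ be the map $u\mapsto u+v$. For a form $p$ of degree $d$, let $b_p$ be the map $w\mapsto w+p(u,v)z^{d-1}$. The $b_p$ commute, and taking the commutator with $a^m$ applies a difference operator in $u$ to $p$. Thus these maps generate a nilpotent group $H$. A subgroup of finite index in $H$ contains $a^m$ and $b_{mu^d}$ for some $m\geq1$. The $d$-th difference of $u^d$ is non-zero, so this subgroup has nilpotency class greater than $d$.

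Suppose $H$ embeds in $\GL_d(\mathbb C)$. The identity component of its Zariski closure is connected and nilpotent, hence the product of a central torus and a unipotent group \cite[\S10.6]{Bo}. It therefore has class at most $d$. It meets $H$ in a subgroup of finite index, a contradiction.

(b) Let $\phi$ be a diffeomorphism of $\R$ with compact support in $(0,\infty)$, and write $\phi(s)=s\,g(s)$ with $g$ smooth. Sending $\phi$ to $(y,z)\mapsto(y\,g(yz),z)$ embeds the group of such $\phi$ in our group. Choose such a diffeomorphism $c$ and an interval $J$ with $c^m(J)\cap J=\emptyset$ for all $m\geq1$. Choose non-commuting $a,b$ supported in $J$. In a finite quotient of $\langle a,b,c\rangle$ we have $c^m=1$ for some $m\geq1$, and then $[a,b]=[a,c^mbc^{-m}]=1$. Finitely generated linear groups are residually finite \cite{Ma}, so every finite-dimensional representation kills $[a,b]$.
\end{proof}

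Part (a) applies equally to the polynomial, smooth and formal categories, since each contains the polynomial automorphisms.

\section{Graded manifolds vs towers of multiple vector bundles}\label{sec:main}

\subsection{Manifolds graded by a tensor category}

By a \emph{tensor category} $\cC$ we mean an essentially small $\R$-linear symmetric monoidal category with finite direct sums, images of idempotents, finite-dimensional spaces of morphisms, and $\End(\one)=\R$. We do not assume that duals exist. We call $\cC$ \emph{semisimple} if all its endomorphism algebras are semisimple. In that case every object is a finite sum of simple ones, their endomorphism algebras are division algebras, and there are no non-zero maps between non-isomorphic simple objects.

Choose objects $V_c$, indexed by a set of colours, and put $V_B=\bigotimes_{i\in B}V_{c(i)}$ for a coloured set $B$. In particular $V_\emptyset=\one$. We assume that every object is a retract of a finite sum of objects $V_B$; such a choice always exists. An object has \emph{degree at most $k$} if sets with $|B|\leq k$ suffice.

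The value $k=\infty$ is always allowed. A finite $k$ is allowed only if
\begin{equation}\label{eq:size}
\Hom(V_B,V_{B'})=0\qquad\text{whenever }|B|\neq|B'|.
\end{equation}
Then $\Hom(V_B,X)=0$ if $X$ has degree at most $k$ and $|B|>k$.

\begin{Definition}
A \emph{domain} is a pair $(U,X)$ with $X\in\cC$ and $U$ open in $X_0=\Hom(\one,X)$. A morphism $f\colon(U,X)\to(U',X')$ is a sequence of smooth maps
\[
f_r\colon U\to\Hom(X^{\otimes r},X')^{\Sg_r},\qquad r\geq0,
\]
such that $f_0(U)\subset U'$ and
\begin{equation}\label{eq:hol}
\partial_vf_r(x)=f_{r+1}(x)\circ(v\otimes\id)\qquad\text{for all }v\in X_0 .
\end{equation}
Composition is given by $(gf)_0=g_0\circ f_0$ and, for $r\geq1$, by the Fa\`a di Bruno formula
\begin{equation}\label{eq:FdB}
(gf)_r(x)=\sum_{\pi\vdash\{1,\dots,r\}}g_{|\pi|}(f_0(x))\circ\bigotimes_{P\in\pi}f_{|P|}(x).
\end{equation}
\end{Definition}

When \eqref{eq:FdB} is differentiated, the derivative of the outer factor adds a singleton to $\pi$, and that of an inner factor enlarges a member of $\pi$. Every partition of $\{0,\dots,r\}$ arises exactly once, so $gf$ satisfies \eqref{eq:hol}. Composition is associative, because both bracketings give the sum over pairs of partitions one of which refines the other.

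A \emph{$\cC$-graded manifold} is a manifold $M$ with charts $U_\alpha\subset(X_\alpha)_0$, together with lifts of the transition maps to isomorphisms of domains satisfying the cocycle condition. A morphism is a smooth map of the bases with compatible lifts to the charts. We write $\mathtt{Man}_\cC[k]$ for the category of those whose models $X_\alpha$ have degree at most $k$.

\begin{Example}\label{ex:graded}
Let $\Gamma$ be an abelian group with a parity homomorphism $\Gamma\to\Z_2$. Let $\cC$ be the category of finite-dimensional $\Gamma$-graded vector spaces with the corresponding sign rule. Write $X=X_0\oplus E$, where $E$ is the part of non-zero weight. By \eqref{eq:hol}, a morphism is determined by the restrictions of the $f_r$ to $E^{\otimes r}$, and these may be chosen freely. The components of
\begin{equation}\label{eq:Taylor}
\sum_{r\geq0}\frac1{r!}f_r(x)(y^{\otimes r})
\end{equation}
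are the pull-backs of the coordinates. They are homogeneous formal power series in the coordinates $y$ on $E$, with coefficients smooth in $x$, and \eqref{eq:FdB} is substitution.

We thus obtain the usual \emph{$\Gamma$-graded manifolds}, described by atlases. For $\Gamma=\Z_2$ with non-trivial parity they are supermanifolds \cite{Le}. For $\Gamma=\Z$ they are the $\Z$-graded manifolds of \cite{KS,Vy}, or their purely even version if the parity is trivial. Restricting to non-negative weights gives $N$-manifolds and graded bundles, respectively.
\end{Example}

\subsection{Symmetric towers}

\begin{Definition}\label{def:sym}
A \emph{$\cC$-symmetric tower} is a tower with an operation $a^*$ of type $(B,B')$ for each morphism $a\colon V_B\to V_{B'}$ (with $|B|=|B'|$ if $k$ is finite), such that:
\begin{enumerate}
\item[(i)] the map $a\mapsto a^*$ is linear, $(ba)^*=a^*b^*$, and bijections act by relabelling;
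\item[(ii)] $(a\otimes\id_{V_C})^*=a^*\otimes\id_C$;
\item[(iii)] any two operations $a^*$, $b^*$ commute.
\end{enumerate}
It has \emph{finite type} if, for each $m\in M$, there are finitely many vectors in the spaces $D(B)_m$ whose images under the maps $a^*$ span all these spaces. Morphisms are morphisms of towers commuting with all $a^*$. We write $\mathtt{SymmT}_\cC[k]$ for the category of $\cC$-symmetric towers of height $k$ and finite type.
\end{Definition}

No local model for the operations is assumed. In examples only a few operations need to be given. Let $\cP$ be the linear symmetric monoidal category of coloured sets with $\cP(B,B')=\Hom(V_B,V_{B'})$.

\begin{Lemma}\label{lem:pres}
Suppose that $\cP$ is presented, as a linear symmetric monoidal category, by generating morphisms and relations. Then a $\cC$-symmetric structure on a tower is the same as a choice of operations for the generators that commute with each other and with themselves and satisfy the relations. A morphism of towers respects the structure if it respects these operations.
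\end{Lemma}

\begin{proof}
Fix an operation $\beta$ and consider the operations commuting with it. They include the relabellings, by naturality of $\beta$, and are closed under composition. They are closed under linear combinations, because $\beta$ acting in the second slot is linear for the first structure. They are closed under $\alpha\mapsto\alpha\otimes\id_C$, by Lemma~\ref{lem:restrict}.

Apply this first with $\beta$ a generator, and then with $\beta$ any operation built from the generators. It follows that all operations so built commute with each other. Restricting the commutation relation to the core that merges the two slots gives
\[
(\alpha\otimes\id)(\id\otimes\beta)=(\id\otimes\beta)(\alpha\otimes\id).
\]
So these operations form a linear symmetric monoidal category whose symmetries are the relabellings. By the universal property of the presentation, the assignment on generators extends uniquely to $\cP$, and it satisfies (i)--(iii). The converse is immediate. Finally, a morphism of towers commutes with relabellings, and the operations it commutes with are closed under the three constructions above.
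\end{proof}

\subsection{The full linearisation functor}

For a domain $(U,X)$ and a family $\bB=(B_s)_{s\in S}$, put
\begin{equation}\label{eq:model}
\Lin(U,X)(\bB)=U\times\prod_{\emptyset\neq A\subset S}\Hom(V_{B_A},X),
\end{equation}
with coordinates $x$ and $y_A$. For a morphism $f$, define $\Lin f(\bB)$ by
\begin{equation}\label{eq:Lf}
x'=f_0(x),\qquad y'_A=\sum_{\pi\vdash A}f_{|\pi|}(x)\circ\bigotimes_{P\in\pi}y_P .
\end{equation}
Taking for $\bB$ the singletons of $I$, we get a tower $\Lin(U,X)_I$ and a morphism of towers $\Lin f$. By \eqref{eq:FdB}, $\Lin(gf)=\Lin g\circ\Lin f$.

The bundles and maps associated with this tower for a general $\bB$ are again \eqref{eq:model} and \eqref{eq:Lf}. This is clear for non-empty slots. For an empty slot $s$ we have $y_{A\cup s}=\dd y_A$, and by \eqref{eq:hol} the differential of \eqref{eq:Lf} for $A$ is \eqref{eq:Lf} for $A\cup s$.

Let $a^*$ act in the slot $s$ by $y_A\mapsto y_A\circ(a\otimes\id)$ for $s\in A$, leaving the other coordinates unchanged. This satisfies Definition~\ref{def:sym} and commutes with \eqref{eq:Lf}. The tower has finite type because $X$ is a retract of a finite sum of objects $V_B$. Gluing over an atlas, we obtain the \emph{full linearisation functor}
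\[
\Lin\colon\mathtt{Man}_\cC[k]\to\mathtt{SymmT}_\cC[k].
\]

\begin{Example}
Let $F$ be a graded bundle, and take one colour, of weight one. Formula \eqref{eq:Lf} is the iterated tangent map, restricted to the points of $\T^IF$ at which only the differentials $\dd^Ay$ of coordinates $y$ of weight $|A|$ may be non-zero. For $|I|=k$ this submanifold is the full linearisation of \cite[Section~2.1]{BGR}.
\end{Example}

\subsection{The equivalence between graded manifolds and symmetric towers}

\begin{Theorem}\label{thm:main}
Let $\cC$ be a tensor category. Let $k=\infty$, or let $k$ be finite and assume \eqref{eq:size}.
\begin{enumerate}
\item[(a)] The functor $\Lin\colon\mathtt{Man}_\cC[k]\to\mathtt{SymmT}_\cC[k]$ is fully faithful.
\item[(b)] If $\cC$ is semisimple, it is an equivalence of categories.
\item[(c)] If it is an equivalence for $k=\infty$, then $\cC$ is semisimple.
\end{enumerate}
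\end{Theorem}

The main step is the construction of coordinates adapted to the whole tower at once, over a single neighbourhood in the base.

\begin{Lemma}\label{lem:coords}
Let $\cC$ be semisimple and $D\in\mathtt{SymmT}_\cC[k]$. Each point of $M$ has a chart $x\colon U\to X_0$, where $X$ has degree at most $k$, over which there are multilinear functions
\[
z(\bB)\colon D(\bB)|_U\to\Hom(V_{B_S},X)
\]
with the following properties. For the family with no slots we put $z=x$.
\begin{enumerate}
\item[(Z1)] They intertwine the action of $a^*$ in any slot with composition with $a\otimes\id$.
\item[(Z2)] For proper $\pi\vdash S$, the restriction of $z(\bB)$ to $D(\bB)[\pi]$ is $z(\bB_\pi)$.
\item[(Z3)] If $B_s=\emptyset$, then $z(\bB)=\dd z(\bB\setminus s)$, where $\bB\setminus s$ omits the slot $s$.
\item[(Z4)] They are invariant under renaming the slots.
\item[(Z5)] For one slot, $z(B)$ is an isomorphism on each fibre of $D(B)|_U$.
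\end{enumerate}
\end{Lemma}

\begin{proof}
Choose representatives $\lambda$ of the simple objects, among them $\one=V_\emptyset$. A contravariant functor from $\cP^r$ to vector bundles that is linear in each variable extends to $\cC^r$, by taking direct sums and images of idempotents. By semisimplicity, a natural transformation between two such functors is the same as a family of maps between their values at the tuples $(\lambda_1,\dots,\lambda_r)$, each linear over $\bigotimes_s\End(\lambda_s)$. This algebra is semisimple. When $k$ is finite, we extend our functors by zero to families with $|B_S|>k$, as \eqref{eq:size} permits.

We use induction on the number $r$ of slots.

\emph{One slot.} The functor $B\mapsto D(B)$ gives bundles $D(\lambda)$ of $\End(\lambda)$-modules, with $D(\one)=\T M$. Their ranks are locally constant. By finite type, only finitely many are non-zero on a given component of $M$. Trivialise these over a chart $U$ by Lemma~\ref{lem:modules}, using $\dd x$ for $D(\one)$. Let $X$ be the sum of the objects $\lambda$, each with multiplicity equal to the rank of $D(\lambda)$ over $\End(\lambda)$. The trivialisations give natural isomorphisms $D(B)|_U\simeq U\times\Hom(V_B,X)$ with $z(\emptyset)=\dd x$. From now on we work over $U$, which will not be shrunk again.

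\emph{The values on the cores.} Let $S=\{1,\dots,r\}$ with $r\geq2$, and suppose that $z$ has been constructed for fewer slots. Put $\Lambda(\bB)=\Lambda(D(\bB))$ and $\Lambda'(\bB)=\Lambda'(D(\bB))$. By (i) and (iii) of Definition~\ref{def:sym}, $\Lambda$ is a functor on $\cP^r$ and $\Lambda'$ is a subfunctor. They are linear in each variable: a sum of operations in the slot $s$ is formed in the $s$-th structure, for which multilinear functions are additive.

The functions $z(\bB_\pi)$, for proper $\pi\vdash S$, are already defined. They are compatible by (Z2) and the transitivity of \eqref{eq:core}. Lemma~\ref{lem:glue} gives fibrewise linear maps
\[
z'(\bB)\colon\Lambda'(\bB)\to\Hom(V_{B_S},X).
\]
These are natural in $\bB$, by Lemma~\ref{lem:restrict}, axiom (ii), and (Z1) for fewer slots. Conditions (Z1) and (Z2) ask for a natural extension of $z'$ to $\Lambda$.

\emph{The values forced by differentiation.} For families with $B_s=\emptyset$, put $z^s(\bB)=\dd z(\bB\setminus s)$. This function is multilinear. It is natural in the other variables, since the operations in those slots act by tangent maps.

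We claim that $z^s$ extends $z'$. Every core of a proper partition lies in a core that merges exactly two slots, so it suffices to check the latter. If $s$ is merged with $t$, the core is the image of the vertical lift for the $t$-th structure. The function $z(\bB\setminus s)$ is linear for that structure, so its differential restricts there to $z(\bB\setminus s)$, as required. If two other slots are merged, the core is the tangent bundle of the corresponding core of $D(\bB\setminus s)$. The claim then follows from (Z2) and (Z3) for $r-1$ slots.

Moreover, if $B_s=B_t=\emptyset$ with $s\neq t$, then $z^s(\bB)=z^t(\bB)$. Indeed, by (Z3) for $r-1$ slots, both are the second differential of $z(\bB\setminus\{s,t\})$, which is invariant under the canonical flip.

\emph{The extension.} We now define $z$ at each tuple $(\lambda_1,\dots,\lambda_r)$ of simple objects. If some $\lambda_s=\one$, we use $z^s$. We have shown that this is equivariant, extends $z'$, and does not depend on the choice of $s$. If no $\lambda_s$ equals $\one$, we choose an invariant complement to $\Lambda'$ in $\Lambda$ by Lemma~\ref{lem:modules} and extend $z'$ by zero on it.

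The resulting natural transformation satisfies (Z1) and (Z2). It also satisfies (Z3): for $B_s=\emptyset$, both $z$ and $z^s$ are natural in the other variables, and they agree on simple objects.

Finally, (Z1)--(Z3) are affine conditions on the functions with $r$ slots. By (Z4) for fewer slots, their set of solutions is preserved by permutations of $S$. Averaging over $\Sg_r$ gives an invariant solution, which we transport to all index sets of size $r$. This gives (Z4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Morphisms on both sides can be restricted and glued over the bases, so it suffices to consider domains. Let $\Phi\colon\Lin(U,X)\to\Lin(U',X')$ be a morphism, and put $f_0=\Phi_\emptyset$. For a family $\bB$ with $r\geq1$ slots, let
\[
c_\bB(x)\colon\prod_{s\in S}\Hom(V_{B_s},X)\to\Hom(V_{B_S},X')
\]
be the coefficient of the partition into singletons in the expansion \eqref{eq:mor} of $y'_S\circ\Phi(\bB)$. If $|B_S|>k$, the target is zero and we put $c_\bB=0$. Since $\Phi(\bB)$ restricts to $\Phi(\bB_\pi)$, the coefficient of $\pi\vdash A$ in $y'_A\circ\Phi(\bB)$ is $c_{\bB_\pi}$. Thus the maps $c_\bB$ and $f_0$ determine $\Phi$.

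As $\Phi$ commutes with the operations, for $a_s\colon V_{B_s}\to V_{B'_s}$ we have
\begin{equation}\label{eq:nat}
c_\bB(x)(y_1a_1,\dots,y_ra_r)=c_{\bB'}(x)(y_1,\dots,y_r)\circ(a_1\otimes\dots\otimes a_r).
\end{equation}
Choose finitely many $p_j\colon V_{C_j}\to X$ and $i_j\colon X\to V_{C_j}$ with $\sum_jp_ji_j=\id_X$. Define the smooth map
\[
f_r(x)=\sum_{j_1,\dots,j_r}c_{(C_{j_1},\dots,C_{j_r})}(x)(p_{j_1},\dots,p_{j_r})\circ(i_{j_1}\otimes\dots\otimes i_{j_r}).
\]
Applying \eqref{eq:nat} with $a_s=i_{j_s}y_s$ and using multilinearity, we obtain
\begin{equation}\label{eq:Yoneda}
c_\bB(x)(y_1,\dots,y_r)=f_r(x)\circ(y_1\otimes\dots\otimes y_r).
\end{equation}
A morphism out of $X^{\otimes r}$ is determined by its composites with all $y_1\otimes\dots\otimes y_r$. So \eqref{eq:Yoneda} determines $f_r$. It also shows that $f_r$ is symmetric, because $c_\bB$ is invariant under renaming the slots.

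Adjoining an empty slot replaces $\Phi(\bB)$ by its tangent map. In the differential of $y'_S\circ\Phi(\bB)$, the only term belonging to the partition into singletons is the one in which $c_\bB(x)$ is differentiated in $x$. With \eqref{eq:Yoneda} this gives \eqref{eq:hol} for $r\geq1$. For $r=0$, equation \eqref{eq:hol} says that $\Phi$ acts on $\T U$ by $\T f_0$. Hence $f$ is a morphism of domains, and it is the only one with $\Lin f=\Phi$.

(b) Let $D$ be given, and take $U$, $X$ and $z$ from Lemma~\ref{lem:coords}. Define $\Psi(\bB)\colon D(\bB)|_U\to\Lin(U,X)(\bB)$ by
\[
y_A\circ\Psi(\bB)=z\big((B_s)_{s\in A}\big)\circ\pr_A,\qquad A\subset S.
\]
These are morphisms of multiple vector bundles. For families of singletons they form a morphism of towers $\Psi$, by (Z1) and (Z4). By (Z2) and (Z3), the map that $\Psi$ induces for a general family is $\Psi(\bB)$. By (Z1) and Lemma~\ref{lem:restrict}, $\Psi$ commutes with the operations. By (Z5) it is invertible on all building bundles, so it is an isomorphism.

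Cover $M$ by such charts. By (a), the transition isomorphisms between the towers $\Lin(U,X)$ come from unique isomorphisms of domains, and these satisfy the cocycle condition. They define a $\cC$-graded manifold $F$ with $\Lin F\simeq D$.

(c) Let $Y\in\cC$ and $a\in\End(Y)$. Let $H(B)$ be the cokernel of the map $b\mapsto ab$ on $\Hom(V_B,Y)$. In \eqref{eq:model}, replace $\Hom(V_B,X)$ by $H(B)$ and $U$ by $H(\emptyset)$. The same formulas for the operations define a $\cC$-symmetric tower of finite type.

If this tower is isomorphic to some $\Lin F$, then $H$, extended to $\cC$, is isomorphic to a functor $\Hom(-,X)$. By the Yoneda lemma the surjection $\Hom(-,Y)\to H$ splits. The resulting projection onto its kernel is composition with an idempotent $e\in\End(Y)$. Both $e$ and $a$ lie in the kernel, so $e=ab$ for some $b$, and $ea=a$. Thus $(1-ab)a=0$. If $a$ lies in the radical of $\End(Y)$, then $1-ab$ is invertible and $a=0$. So $\End(Y)$ is semisimple.
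\end{proof}

\section{$\Z$-graded manifolds, supermanifolds and their linearisation}\label{sec:Z}

Let $\Gamma=\Gamma_1\times\dots\times\Gamma_l$ be a product of cyclic groups, with a parity homomorphism $\Gamma\to\Z_2$. If $\Gamma_j=\Z$, take two colours whose weights are $+1$ and $-1$ in this factor, and let $Q_j$ have one element of each. If $\Gamma_j=\Z_m$, take one colour whose weight is a generator, and let $Q_j$ have $m$ elements of that colour. The weight of a coloured set is the sum of the weights of its elements, so each $Q_j$ has weight zero.

\begin{Definition}\label{def:Gamma}
A \emph{$\Gamma$-symmetric tower} is a tower $D$ of infinite height with isomorphisms of multiple vector bundles
\[
\theta^j_K\colon\T D_K\to D(Q_j|K)\subset D_{Q_j\sqcup K},\qquad j=1,\dots,l,
\]
that are the identity on $D_K$ and natural in $K$, subject to the following conditions.
\begin{enumerate}
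\item[(1)] The transposition of two indices $i,i'$ of the same colour acts on the vector bundle $D(\{i,i'\}|K)\to D_K$ by $+1$ if the colour is even, and by $-1$ if it is odd.
\item[(2)] Let $\kappa$ be the canonical flip of $\T\T D_K$. For all $i,j$,
\[
\theta^i_{Q_j\sqcup K}\circ\T\theta^j_K=\theta^j_{Q_i\sqcup K}\circ\T\theta^i_K\circ\kappa
\]
as maps $\T\T D_K\to D_{Q_i\sqcup Q_j\sqcup K}$. For $i=j$ we use two disjoint copies of $Q_j$.
\item[(3)] At each point $m\in M$, the sets $B$ with $D(B)_m\neq0$ have only finitely many different weights.
\end{enumerate}
Morphisms are morphisms of towers commuting with the $\theta^j$.
\end{Definition}

\begin{Theorem}\label{thm:Z}
The full linearisation is an equivalence between the category of $\Gamma$-graded manifolds and the category of $\Gamma$-symmetric towers.
\end{Theorem}

\begin{proof}
Take the semisimple category $\cC$ of Example~\ref{ex:graded}, with $V_c$ a line of the weight of $c$. Then $\cP(B,B')$ is one-dimensional if $B$ and $B'$ have the same weight, and is zero otherwise. Fix isomorphisms $t_j\colon V_{Q_j}\to\one$. Let $\cP'$ be the linear symmetric monoidal category generated by invertible morphisms $t_j\colon Q_j\to\emptyset$, with the relations that the transposition of two elements of one colour is $\pm\id$ according to its parity. We claim that the evident functor $\cP'\to\cP$ is an isomorphism.

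The space $\cP'(B,B')$ is spanned by composites of bijections and maps $t_j^{\pm1}\otimes\id$. These preserve weight. Any two bijections between the same sets agree up to sign. Consequently, consecutive factors $t_j\otimes\id$ and $t_j^{-1}\otimes\id$, in either order and with any bijection between them, reduce to a bijection up to sign. Factors with different $j$ involve different colours and can be interchanged. So a composite is determined up to sign by $B$, $B'$ and the net number of factors $t_j$ for each $j$. These numbers are determined by $B$ and $B'$. Hence $\dim\cP'(B,B')\leq\dim\cP(B,B')$.

If $B$ and $B'$ have the same weight, one is obtained from the other by adding and removing copies of the $Q_j$. The corresponding composite is an isomorphism in $\cC$, so it spans $\cP(B,B')$. This proves the claim.

Now apply Lemma~\ref{lem:pres} with $\theta^j=t_j^*$. The relations are the invertibility of the $\theta^j$ and condition (1). Condition (2) says that $\theta^i$ and $\theta^j$ commute, which implies the same for their inverses. The maps $a^*$ identify the spaces $D(B)_m$ of equal weight and vanish between different weights, so finite type is condition (3). The result follows from Theorem~\ref{thm:main}.
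\end{proof}

\begin{Example}
A purely even $\Z$-graded manifold is thus the same as a tower of $(p+q)$-fold vector bundles $D_{p,q}$ with actions of $\Sg_p\times\Sg_q$ satisfying the core condition, together with one further datum. This is an identification $\theta$ of $\T D_{p,q}$ with the core of a positive and a negative direction in $D_{p+1,q+1}$, subject to (2) and (3).

For instance, take coordinates $x,y,z$ of weights $0,1,-1$. Then $D_{1,1}$ has coordinates $(x,y_+,z_-,x_{+-})$, and $\theta(x,\dot x)=(x,0,0,\dot x)$. The change of coordinates $x'=x+yz$ does not preserve the projection to $x$. Its polarisation is nevertheless the bundle map $x'=x$, $x'_{+-}=x_{+-}+y_+z_-$.
\end{Example}

\begin{Example}
Let $\Gamma=\Z_2$ with non-trivial parity. Condition (3) is void. So the category of supermanifolds, with all its morphisms, is equivalent to the category of towers $(D_r)_{r\geq0}$ of ordinary $r$-fold vector bundles in which transpositions act on their cores by $-1$, and $\T D_r$ is identified with the core of two directions in $D_{r+2}$ subject to (2). The choice $\Gamma=\Z\times\Z_2$ gives $\Z$-graded supermanifolds whose parity is independent of the weight.
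\end{Example}

\section{Polarisation without the core condition}\label{sec:SW}

\subsection{Multiple vector bundles with flips}

In this section $k$ is finite and there is one colour. We write $[k]=\{1,\dots,k\}$.

\begin{Definition}
A \emph{$k$-fold vector bundle with flips} is a $k$-fold vector bundle $D$ with a smooth action $\sigma$ of $\Sg_k$ such that $\sigma_g h^i=h^{g(i)}\sigma_g$, and such that $\sigma_{(i,j)}$ is the identity on the \emph{base} of the double vector bundle $(D;h^i,h^j)$. Morphisms are equivariant morphisms of $k$-fold vector bundles.

We say that $D$ has \emph{at most $n$ rows} if, for every $B\subset[k]$ with $|B|=n+1$ and complement $K$,
\begin{equation}\label{eq:rows}
\sum_{g\in\Sg_B}\sgn(g)\,\sigma_g=0\qquad\text{on the vector bundle }D(B|K)\to D_K .
\end{equation}
\end{Definition}

These bundles are the same as towers of height $k$. Indeed, a permutation fixing $I\subset[k]$ pointwise is a product of transpositions outside $I$, so it acts trivially on the face of $I$. Therefore $\sigma_g$ on that face depends only on $g|_I$, and the faces form a tower. The condition on the bases excludes, for example, the disjoint union of all $k!$ reorderings of an arbitrary $k$-fold vector bundle.

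For $n=1$, equation \eqref{eq:rows} is the core condition, and we get the category $\mathtt{SymmVB}[k]$. For $n\geq k$ it imposes nothing.

\subsection{The equivalence with actions of matrix monoids}

Let $V=\R^n$, and let $\cC$ be the category of finite-dimensional polynomial representations of the multiplicative monoid $\Mat_n(\R)$. We use Schur--Weyl duality in the following form \cite[Chapter~9]{Pr}. The category $\cC$ is semisimple, and its objects are retracts of sums of tensor powers of $V$. The representations homogeneous of degree $d$ are the modules over the \emph{Schur algebra}, the semisimple algebra spanned by the operators $a^{\otimes d}$, $a\in\Mat_n(\R)$. The map $\R[\Sg_d]\to\End_\cC(V^{\otimes d})$ is onto. Its kernel is zero for $d\leq n$, and otherwise is the two-sided ideal generated by the antisymmetriser on $n+1$ letters.

Let $\Mat_n(\R)$ act smoothly on a manifold $F$. By \cite{GR12}, the action of the scalar matrices makes each component of $F$ a graded bundle, with base in $M=0\cdot F$. The action has \emph{degree at most $k$} if these graded bundles do. Morphisms are smooth equivariant maps.

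\begin{Lemma}\label{lem:Mat}
The category of smooth actions of $\Mat_n(\R)$ of degree at most $k$ is equivalent to $\mathtt{Man}_\cC[k]$.
\end{Lemma}

\begin{proof}
Every matrix $a$ commutes with the scalars, and it preserves each fibre of $F\to M$ because $0a=0$. So it acts by pull-back on the vector bundle $\mathcal A^d\to M$ of fibrewise functions of weight $d$. This action $\rho(a)$ is smooth in $a$ and satisfies $\rho(ta)=t^d\rho(a)$. It is therefore a homogeneous polynomial of degree $d$ in $a$, and $\mathcal A^d$ is a bundle of right modules over the Schur algebra.

The products of functions of lower positive weight span an invariant subbundle. By Lemma~\ref{lem:modules} we can choose an invariant complement and trivialise it locally as a bundle of modules. The resulting frames, for $d=1,\dots,k$, form a system of homogeneous fibre coordinates. They give an equivariant identification $F|_U\simeq U\times E$, where $E\in\cC$ has components of degrees $1,\dots,k$ and the action on $U\subset\R^m$ is trivial. Put $X=\one^m\oplus E$.

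A smooth map $U\times E\to U'\times E'$ commuting with the scalars is polynomial along $E$, so it is a finite sum \eqref{eq:Taylor}. It is equivariant exactly when its coefficients are. As in Example~\ref{ex:graded}, these coefficients define a morphism $(U,X)\to(U',X')$, compatibly with composition. Every morphism of domains arises in this way, since $\Hom(E^{\otimes r},X')=0$ for $r>k$. Gluing completes the proof.
\end{proof}

The inverse of the linearisation has a direct description. Let $D$ be a $k$-fold vector bundle with flips. Consider families $(q_\varphi)$ of points of $D$, indexed by the maps $\varphi\colon[k]\to[n]$, such that $h^i_0(q_\varphi)$ does not depend on $\varphi(i)$, for each $i$. In coordinates this says that $y_A(q_\varphi)$ depends only on $\varphi|_A$. A family is thus a point $x$ together with tensors $Y_A\in E_A\otimes V^{\otimes A}$. The monoid $\Mat_n(\R)$ acts on the factors $V^{\otimes A}$, and by \eqref{eq:mor} this action is independent of the coordinates.

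The \emph{$n$-th diagonalisation} of $D$ is the invariant subset of families satisfying $\sigma_g(q_\varphi)=q_{\varphi\circ g^{-1}}$ for all $g$ and $\varphi$. For $n=1$ it is the fixed-point set of $\Sg_k$, as in \cite{BGR}.

\begin{Theorem}\label{thm:SW}
For all $n,k\geq1$, the full linearisation and the $n$-th diagonalisation are mutually inverse equivalences between smooth actions of $\Mat_n(\R)$ of degree at most $k$ and $k$-fold vector bundles with flips having at most $n$ rows. In particular, for $n\geq k$ one obtains all $k$-fold vector bundles with flips.
\end{Theorem}

\begin{proof}
Condition \eqref{eq:size} holds. By Schur--Weyl duality, $\cP$ is presented by no generators other than the bijections and by one relation, the vanishing of the antisymmetriser on $n+1$ letters. By Lemma~\ref{lem:pres}, a tower of height $k$ has a $\cC$-symmetric structure exactly when \eqref{eq:rows} holds. The structure is then unique and is respected by all morphisms of towers. Finite type is automatic. So Theorem~\ref{thm:main} and Lemma~\ref{lem:Mat} show that $\Lin$ is an equivalence.

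It remains to identify the diagonalisation of $\Lin F$ with $F$. In a chart, the symmetry condition says that the tensors $Y_A$ are determined by arbitrary elements
\[
Y_d\in\big(\Hom(V^{\otimes d},X)\otimes V^{\otimes d}\big)^{\Sg_d},\qquad 1\leq d\leq k .
\]
By Schur--Weyl duality, evaluation maps this space isomorphically onto the component of $X$ of degree $d$. Let $u_d$ be the image of $Y_d/d!$. There are $d!/(d_1!\cdots d_r!)$ ordered partitions of $[d]$ with parts of sizes $d_1,\dots,d_r$. Hence \eqref{eq:Lf} becomes
\[
u'_d=\sum_{r\geq1}\frac1{r!}\sum_{\substack{d_1+\dots+d_r=d\\ d_i\geq1}}f_r(x)(u_{d_1}\otimes\dots\otimes u_{d_r}).
\]
This is the component of degree $d$ of \eqref{eq:Taylor}. So the local identifications glue, and they are natural in $F$.
\end{proof}

\begin{Example}
Let $k=2$. A double vector bundle with flips has two isomorphic side bundles $A$, and its core splits into the eigenbundles $C^+$ and $C^-$ of the flip. The corresponding $\Mat_2(\R)$-manifold has fibres isomorphic to
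\[
(A_m\otimes V)\oplus(C^+_m\otimes S^2V)\oplus(C^-_m\otimes\textstyle\bigwedge^2V).
\]
Graded bundles of degree two correspond to $C^-=0$, and $N$-manifolds of degree two to $C^+=0$.
\end{Example}

\begin{Remark}
For $N$-manifolds, the category $\cP$ has the single relation that a transposition equals $-1$. Theorem~\ref{thm:main} and Lemma~\ref{lem:pres} then recover the equivalence of \cite{HJ,GGR} with $k$-fold vector bundles whose flips are $-1$ on the cores. By Theorem~\ref{thm:SW}, graded bundles and $N$-manifolds of degree at most $k$ are therefore equivalent to two full subcategories of the category of ordinary manifolds with an action of $\Mat_k(\R)$. Their fibres are the sums of symmetric powers and the sums of exterior powers of $V$, respectively.

The two extensions can also be combined. The rational representations of $\GL_n(\R)$ form a semisimple tensor category generated by $V$ and $V^*$. For it, Theorem~\ref{thm:main} allows weights of both signs together with higher-dimensional representations of the symmetric groups on the cores.
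\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{Be} Bertram W., Differential geometry, Lie groups and symmetric spaces over general base fields and rings, \emph{Mem. Amer. Math. Soc.} \textbf{192} (2008), no.~900.

\bibitem{Bo} Borel A., \emph{Linear algebraic groups}, 2nd ed., Springer, New York, 1991.

\bibitem{BGR} Bruce A.J., Grabowski J., Rotkiewicz M., Polarisation of graded bundles, \emph{SIGMA} \textbf{12} (2016), 106, arXiv:1512.02345.

\bibitem{BCM} Bursztyn H., Cueca M., Mehta R.A., A geometric characterization of $\mathbb N$-graded manifolds and the Frobenius theorem, \emph{J. Noncommut. Geom.} \textbf{20} (2026), 1117--1154.

\bibitem{CC} Cockett J.R.B., Cruttwell G.S.H., Differential structure, tangent structure, and SDG, \emph{Appl. Categ. Structures} \textbf{22} (2014), 331--417.

\bibitem{Co} Cornulier Y., Nonlinearity of some subgroups of the planar Cremona group, preprint, 2017.

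\bibitem{GGR} Grabowska K., Grabowski J., Rotkiewicz M., Equivalence functors in graded supergeometry, arXiv:2505.06366.

\bibitem{GR09} Grabowski J., Rotkiewicz M., Higher vector bundles and multi-graded symplectic manifolds, \emph{J. Geom. Phys.} \textbf{59} (2009), 1285--1305.

\bibitem{GR12} Grabowski J., Rotkiewicz M., Graded bundles and homogeneity structures, \emph{J. Geom. Phys.} \textbf{62} (2012), 21--36.

\bibitem{Gr} Gruenberg K.W., Residual properties of infinite soluble groups, \emph{Proc. London Math. Soc. (3)} \textbf{7} (1957), 29--62.

\bibitem{HJ} Heuer M., Jotz M., A geometrisation of $\mathbb N$-manifolds, arXiv:2305.19851.

\bibitem{JL} Jotz Lean M., The geometrization of $\mathbb N$-manifolds of degree 2, \emph{J. Geom. Phys.} \textbf{133} (2018), 113--140.

\bibitem{JR} J\'o\'zwikowski M., Rotkiewicz M., A note on actions of some monoids, \emph{Differential Geom. Appl.} \textbf{47} (2016), 212--245.

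\bibitem{KS} Kotov A., Salnikov V., The category of $\Z$-graded manifolds: what happens if you do not stay positive, \emph{Differential Geom. Appl.} \textbf{93} (2024), 102109.

\bibitem{Le} Leites D.A., Introduction to the theory of supermanifolds, \emph{Russian Math. Surveys} \textbf{35} (1980), no.~1, 1--64.

\bibitem{Ma} Malcev A.I., On isomorphic matrix representations of infinite groups, \emph{Mat. Sb.} \textbf{8} (1940), 405--422.

\bibitem{Mo} Molotkov V., Infinite-dimensional and colored supermanifolds, \emph{J. Nonlinear Math. Phys.} \textbf{17} (2010), suppl.~1, 375--446.

\bibitem{Pr} Procesi C., \emph{Lie groups: an approach through invariants and representations}, Springer, New York, 2007.

\bibitem{RV} Rotkiewicz M., Vishnyakova E., Graded covering of a supermanifold I. The case of a Lie supergroup, arXiv:2103.00665.

\bibitem{SS} Sam S.V., Snowden A., Introduction to twisted commutative algebras, arXiv:1209.5122.

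\bibitem{Sch} Sch\"utt J., Infinite-dimensional supermanifolds via multilinear bundles, arXiv:1810.05549.

\bibitem{Vi19} Vishnyakova E., Graded manifolds of type $\Delta$ and $n$-fold vector bundles, \emph{Lett. Math. Phys.} \textbf{109} (2019), 243--293, arXiv:1611.09407.

\bibitem{Vi24} Vishnyakova E., Multiplicity-free covering of a graded manifold, arXiv:2409.02211.

\bibitem{Vo} Voronov Th., Graded manifolds and Drinfeld doubles for Lie bialgebroids, \emph{Contemp. Math.} \textbf{315} (2002), 131--168.

\bibitem{Vy} Vysok\'y J., Global theory of graded manifolds, \emph{Rev. Math. Phys.} \textbf{34} (2022), 2250035.

\end{thebibliography}

\end{document}
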